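\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\calclayout

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cP{\mathcal P}
\newcommand\Dj{\dot\Delta_j}
\newcommand{\B}[1]{\dot B_{2,1}^{#1}}
\DeclareMathOperator{\divg}{div}

\title[Maximal regularity by the energy method]{A short proof of maximal $L^1$ regularity for the inhomogeneous incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Xu's theorem on well-posedness, maximal $L^1$ regularity and decay for the three-dimensional inhomogeneous Navier-Stokes equations in critical Besov spaces, with large density variations. We compare the velocity, in the energy norm, with the low frequencies of its own initial value. This bounds the dissipation up to each dyadic time. The classical $H^1$ smoothing estimate and a summation over dyadic time intervals then give the $L^1$ estimates, for short times and for small data alike. The argument uses no linearized momentum equation, semigroup theory, Lagrangian reformulation, paraproduct or Lorentz space.
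\end{abstract}

\maketitle

\section{Introduction}

A velocity field whose gradient is in $L^1(\R_+;L^\infty)$ deforms a fluid by a finite amount over its whole history. We are interested in this bound, and in the maximal regularity estimate behind it, for the system
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla P=0,\\
&\divg u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{aligned}\right.
\end{equation}
which governs the density $\rho$, velocity $u$ and pressure $P$ of a viscous incompressible fluid in $\R^3$. We fix $m\in(0,1]$ and always suppose that
\begin{equation}\label{bounds}
m\le\rho_0\le 1/m.
\end{equation}
The norms of $\B{3/2}$ for $\rho_0-1$ and of $\B{1/2}$ for $u_0$ are critical for the scaling of \eqref{INS}.

Let us recall what is known in these spaces. Danchin \cite{D03} proved well-posedness for nearly constant densities. Large density variations were treated by Abidi, Gui and Zhang \cite{AGZ12}, with bounds that grow in time, and locally in time by Burtea \cite{Burtea}. Xu \cite{Xu} obtained the maximal $L^1$ estimate on all of $\R_+$. That proof passes to Lagrangian coordinates and studies a Stokes semigroup with variable coefficients. It relies on Gaussian heat kernel bounds, on Riesz transforms of divergence form operators, and on an elliptic iteration.

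A second approach goes back to Zhang \cite{Zhang}, who constructed global solutions under \eqref{bounds} alone for $u_0$ small in $\B{1/2}$. One writes $u=\sum_ju_j$, where
\begin{equation}\label{linearized}
\rho(\partial_tu_j+u\cdot\nabla u_j)-\Delta u_j+\nabla P_j=0,\quad \divg u_j=0,\quad u_j|_{t=0}=\Dj u_0.
\end{equation}
Time-weighted energy estimates for the $u_j$ are proved under an a priori assumption on $u$, which is recovered after summation. Danchin and Wang \cite{DW} showed that Zhang's solutions are unique and have $\nabla u\in L^1(\R_+;L^\infty)$. Larger classes of velocities, and vacuum, were reached in \cite{HSWZ,HSWZZ}. Abidi, Gui and Zhang \cite{AGZ24} simplified the proof of the Lipschitz bound and obtained $u\in L^1(\R_+;\B{5/2})$ when $\rho_0^{-1}-1\in\dot B^{1/2}_{6,1}$, by combining \eqref{linearized} with Lorentz spaces and with paraproduct and commutator estimates. Related decompositions are used in two dimensions in \cite{D25,SV}.

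The purpose of this paper is to prove Xu's theorem by energy estimates on the nonlinear equation alone.

\subsection{Main results}
We use the same class of solutions as \cite{Xu}. The divergence-free vector fields in $\B{1/2}$ form the space $\cP\B{1/2}$.

\begin{definition}\label{def}
A \emph{strong solution} on $[0,T)$, $0<T\le\infty$, is a triple $(\rho,u,\nabla P)$ that takes the initial values, solves \eqref{INS} at almost every time, and has the regularity
\begin{gather*}
\rho-1\in C([0,T);\B{3/2}),\qquad \partial_t\rho\in L^2_{loc}([0,T);\B{1/2}),\\
u\in C([0,T);\cP\B{1/2}),\qquad \partial_tu,\ \Delta u,\ \nabla P\in L^1_{loc}([0,T);\B{1/2}).
\end{gather*}
\end{definition}

\begin{theorem}\label{main}
Let $\rho_0$ satisfy \eqref{bounds}, $\rho_0-1\in\B{3/2}$ and $u_0\in\cP\B{1/2}$. Then \eqref{INS} has a strong solution on some interval $[0,T)$, and $m\le\rho\le1/m$. Any two strong solutions with these data agree wherever both are defined.

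There is $\varepsilon_0=\varepsilon_0(m)>0$ such that, if $\|u_0\|_{\B{1/2}}\le\varepsilon_0$, then one can take $T=\infty$, and
\begin{gather}
\|u\|_{L^\infty(\R_+;\B{1/2})}+\|(\Delta u,\partial_tu,\nabla P)\|_{L^1(\R_+;\B{1/2})}\le C_0\|u_0\|_{\B{1/2}},\label{maxreg}\\
\|\rho-1\|_{L^\infty(\R_+;\B{3/2})}\le C_1\|\rho_0-1\|_{\B{3/2}}.\label{density}
\end{gather}
Here $C_0=C(m)\big(1+\|\rho_0-1\|_{\B{3/2}}\big)$, and the constant $C_1$ is absolute.
\end{theorem}

\begin{theorem}\label{decay}
The global solution of Theorem \ref{main} tends to zero at large times: $\|u(t)\|_{\B{1/2}}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Xu}. There, $\varepsilon_0$ also depends on $\|\rho_0-1\|_{\B{3/2}}$, and the dependence of $C_0$ on this norm is not specified. Thresholds that depend only on $m$ already appear in \cite{Zhang,DW,AGZ24}. The linear Stokes theory of \cite{Xu} is neither used nor reproved here.
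\end{remark}

\subsection{Strategy of the proof}
The frequency $2^k$ corresponds to the time $4^{-k}$. For $k\in\Z$ we therefore set
\begin{equation}\label{envelope}
I_k=[2\cdot4^{-k},8\cdot4^{-k}],\qquad c_k=\sum_{j\in\Z}2^{-|j-k|/2}\,2^{j/2}\|\Dj u_0\|_{2}.
\end{equation}
The intervals $I_k$ tile $(0,\infty)$, and
\begin{equation}\label{sumck}
\sum_{k\in\Z}c_k\le6\|u_0\|_{\B{1/2}}.
\end{equation}
We show that $I_k$ contributes at most $Cc_k$ to the $L^1$ norms.

\subsubsection{Dissipation}
Let $\phi$ be the part of $u_0$ with frequencies below $2^k$, regarded as a field independent of time. Testing the momentum equation with $u-\phi$ gives
\[
\int_0^{4^{-k}}\|\nabla u\|_2^2\,dt\le C\,2^{-k}c_k^2\,e^{Cc_k^2}.
\]
This requires no a priori bound on $u$, and it is the step that replaces the systems \eqref{linearized}.

\subsubsection{Smoothing}
It follows that $\|\nabla u(s)\|_2\lesssim2^{k/2}c_k$ at some time $s\le4^{-k}$. If $c_k$ is small, the $H^1$ theory started at time $s$ lasts long enough to control $u$ on $I_k$. Summing over $k$ yields the next result, where $\dot u=\partial_tu+u\cdot\nabla u$.

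\begin{theorem}\label{rough}
There is $\varepsilon=\varepsilon(m)>0$ with the following property. Let $\rho_0$ be a measurable function satisfying \eqref{bounds}, and let $u_0\in\cP\B{1/2}$. Suppose that $c_k\le\varepsilon$ for all integers $k\ge k_0$, where $k_0\in\Z\cup\{-\infty\}$, and put $T=8\cdot4^{-k_0}\in(0,\infty]$. Then there is $u\in C([0,T);\cP\B{1/2})$ with $u(0)=u_0$ such that
\begin{gather}
\int_0^T\Big(\|(\partial_tu,\dot u)\|_{\B{1/2}}+\|\nabla u\|_\infty+\|\nabla^2u\|_3\Big)\,dt\le C(m)\|u_0\|_{\B{1/2}},\label{L1}\\
\int_0^T\Big(\|u\|_\infty^2+\|\nabla u\|_3^2+t\|\dot u\|_3^2\Big)\,dt\le C(m)\|u_0\|_{\B{1/2}}^2,\label{L2}
\end{gather}
and $\Delta u=\cP(\rho\dot u)$. Here $\cP$ is the Leray projector, $X_t$ is the flow of $u$, and $\rho(t)=\rho_0\circ X_t^{-1}$.
\end{theorem}

By \eqref{sumck}, a finite $k_0$ always exists, and $k_0=-\infty$ is allowed for small data. So there is a single proof for local and global existence.

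\subsubsection{Regularity of the density}
The hypothesis $\rho_0-1\in\B{3/2}$ enters only afterwards. It is propagated thanks to \eqref{L1}, and it makes $\rho$ a multiplier of $\B{1/2}$. The identity $\Delta u-\nabla P=\rho\dot u$ then gives \eqref{maxreg}. Uniqueness is one more energy estimate.

\smallskip
The individual tools have a history. Splitting the datum and estimating the remainder in energy is an idea of Calder\'on \cite{Calderon} for constant density; see \cite{AB} for Besov data, and \cite{HSWZZ} for its use in weak-strong uniqueness for \eqref{INS}. The sequence $c_k$ is a frequency envelope in the sense of Tao \cite{Tao}. Restarting from a time of small dissipation goes back to Leray \cite{Leray}. Lemma \ref{smoothing} is a form of the time-weighted estimates of \cite{PZZ}, and bounds on intervals $[t,2t]$ occur in \cite{HSWZZ}. The difference estimate in Section \ref{sec:unique} is the one used for weak-strong uniqueness by Germain \cite{Germain} and for decay in \cite[Section 5]{Xu}. Our contribution is the observation that comparison with the stationary field $\phi$ already gives bounds that are summable over dyadic times. Apart from the textbook facts recalled in Section \ref{sec:prelim} and standard compactness theorems, everything is proved below.

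\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:prelim} contains two elementary lemmas on Besov spaces. Theorems \ref{rough}, \ref{main} and \ref{decay} are proved in Sections \ref{sec:max}, \ref{sec:wp} and \ref{sec:decay}, in this order. The approximate system is solved in Appendix \ref{app}.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\|\cdot\|=\|\cdot\|_2$, and $L^q_T(X)=L^q((0,T);X)$. Integrals without limits are over $\R^3$. Constants denoted by $C$ or implied by $\lesssim$ are absolute in Section \ref{sec:prelim}, and depend only on $m$ afterwards.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev and Besov spaces}
For $f\in L^6$, the Sobolev and Gagliardo-Nirenberg inequalities state that $\|f\|_6\lesssim\|\nabla f\|$ and $\|f\|_\infty^2\lesssim\|f\|_6\|\nabla f\|_6$. With H\"older's inequality they give, when $\nabla f\in L^2$,
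\begin{equation}\label{GN}
\|f\|_\infty+\|\nabla f\|_3\lesssim\|\nabla f\|^{1/2}\|\nabla f\|_6^{1/2}\lesssim\|\nabla f\|^{1/2}\|\nabla^2f\|^{1/2}.
\end{equation}
The operators $\cP$ and $\nabla^2\Delta^{-1}$ are bounded on $L^p$ for $1<p<\infty$. On these spaces $\cP$ fixes divergence-free fields and annihilates gradients.

Let $\Dj$ be the homogeneous Littlewood-Paley blocks. The space $\B{s}$ consists of the tempered distributions $f=\sum_{j\in\Z}\Dj f$ with
\[
\|f\|_{\B{s}}=\sum_{j\in\Z}2^{js}\|\Dj f\|<\infty.
\]
It is complete for $s\le3/2$, and $\cP$ is bounded on it. Bernstein's inequalities show that $\|\nabla f\|_{\B{s-1}}$ is equivalent to $\|f\|_{\B{s}}$, that $\B{1/2}\hookrightarrow L^3$, and that $\B{3/2}$ embeds in the space of continuous functions vanishing at infinity. See \cite[Chapter 2]{BCD}.

The two lemmas of this section are standard instances of real interpolation, and we prove them directly.

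\begin{lemma}
Whenever the right-hand sides are finite,
\begin{align}
\|f\|_{\B{1/2}}&\lesssim\|f\|^{1/2}\|\nabla f\|^{1/2},\label{interp}\\
\|gf\|_{\B{1/2}}&\lesssim(\|g\|_\infty+\|\nabla g\|_3)\|f\|_{\B{1/2}}.\label{product}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{interp}, multiply $\|\Dj f\|\lesssim\min(\|f\|,2^{-j}\|\nabla f\|)$ by $2^{j/2}$ and sum. For \eqref{product}, put $N=\|g\|_\infty+\|\nabla g\|_3$. Then $\|g\Dj f\|\le N\|\Dj f\|$, and
\[
\|\nabla(g\Dj f)\|\le\|g\|_\infty\|\nabla\Dj f\|+\|\nabla g\|_3\|\Dj f\|_6\lesssim N2^j\|\Dj f\|.
\]
Apply \eqref{interp} to $g\Dj f$ and sum over $j$.
\end{proof}

\subsection{Transport equation}
Let $T<\infty$ and let $u\in L^1_T(W^{1,\infty})$ be divergence free. Its flow $X_t$ is bi-Lipschitz and preserves Lebesgue measure. If $f\in L^1_T(L^2)$, any bounded weak solution of $\partial_ta+\divg(au)=f$ with initial value $a_0$ is given by the method of characteristics:
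\begin{equation}\label{char}
a(t)\circ X_t=a_0+\int_0^tf(s)\circ X_s\,ds.
\end{equation}

\begin{lemma}\label{transport}
Suppose also that $U=\int_0^T(\|\nabla u\|_\infty+\|\nabla^2u\|_3)\,dt<\infty$. If $a_0\in\B{3/2}$, then $a(t)=a_0\circ X_t^{-1}$ belongs to $C([0,T];\B{3/2})$, and
\[
\|a(t)\|_{\B{3/2}}\le Ce^{CU}\|a_0\|_{\B{3/2}}.
\]
\end{lemma}
\begin{proof}
First let $a_0\in H^\infty$. If $u$ is mollified in space, we may differentiate the transport equation and obtain
\begin{align*}
\frac{d}{dt}\|\nabla a\|^2&\lesssim\|\nabla u\|_\infty\|\nabla a\|^2,\\
\frac{d}{dt}\|\nabla^2a\|^2&\lesssim\|\nabla u\|_\infty\|\nabla^2a\|^2+\|\nabla^2u\|_3\|\nabla a\|_6\|\nabla^2a\|.
\end{align*}
Hence $\|\nabla^la(t)\|\le e^{CU}\|\nabla^la_0\|$ for $l=1,2$. Mollification does not increase $U$, and the inverse flows converge uniformly, so these bounds hold for the original $u$. As $\partial_ta\in L^1_T(L^2)$, the function $a$ is continuous in $L^2$. Being bounded in $H^2$, it is continuous in $H^1$. By \eqref{interp} for $\nabla a$, it is continuous in $\B{3/2}$, and
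\[
\|a(t)\|_{\B{3/2}}\lesssim e^{CU}\|\nabla a_0\|^{1/2}\|\nabla^2a_0\|^{1/2}.
\]
For general $a_0$, apply this to each term of the uniformly convergent series $\sum_j\Dj a_0$ and sum.
\end{proof}

\section{Maximal $L^1$ regularity by energy estimates}\label{sec:max}

In this section we prove Theorem \ref{rough}. Let $V_n$ be the space of divergence-free fields in $L^2$ with Fourier support in $\{|\xi|\le n\}$, and let $\cP_n$ be the orthogonal projection onto $V_n$. We use the Friedrichs approximation
\begin{equation}\label{approx}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \cP_n(\rho\dot u)=\Delta u,\qquad u(t)\in V_n.
\end{equation}

\begin{lemma}\label{ODE}
Let $u(0)\in V_n$, and let $\rho(0)$ satisfy \eqref{bounds} and have bounded derivatives of all orders. Then \eqref{approx} has a solution with $u\in C^2([0,\infty);V_n)$, $\rho\in C^1([0,\infty);L^\infty)$ and $m\le\rho\le1/m$. The spatial derivatives of $\rho$ are bounded on bounded time intervals.
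\end{lemma}

The proof is a Picard iteration, given in Appendix \ref{app}. In Sections \ref{sec:diss} and \ref{sec:smooth}, $(\rho,u)$ is such a solution. Since $V_n\subset H^\infty$, all the computations there are legitimate. They start from the identities
\begin{gather}
\int\rho\dot u\cdot v+\int\nabla u:\nabla v=0,\qquad v\in V_n,\label{weak}\\
\int\rho(\partial_tw+u\cdot\nabla w)\cdot w=\frac12\frac{d}{dt}\|\sqrt\rho\,w\|^2,\qquad w\in C^1([0,\infty);V_n).\label{kinetic}
\end{gather}

\subsection{Dissipation estimate}\label{sec:diss}

\begin{lemma}\label{dissipation}
For every $\phi\in V_n$ and $t>0$,
\[
\int_0^t\|\nabla u\|^2\,ds\lesssim\big(\|u(0)-\phi\|^2+t\|\nabla\phi\|^2\big)\exp\big(Ct\|\nabla\phi\|_3^2\big).
\]
\end{lemma}
\begin{proof}
Put $w=u-\phi$, so that $\dot u=\partial_tw+u\cdot\nabla w+u\cdot\nabla\phi$. Taking $v=w$ in \eqref{weak} gives
\begin{align*}
\frac12\frac{d}{dt}\|\sqrt\rho\,w\|^2+\|\nabla u\|^2
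&=\int\nabla u:\nabla\phi-\int\rho(u\cdot\nabla\phi)\cdot w\\
&\lesssim\|\nabla u\|\|\nabla\phi\|+\|u\|_6\|\nabla\phi\|_3\|\sqrt\rho\,w\|.
\end{align*}
Since $\|u\|_6\lesssim\|\nabla u\|$, Young's inequality yields
\[
\frac{d}{dt}\|\sqrt\rho\,w\|^2+\|\nabla u\|^2\lesssim\|\nabla\phi\|^2+\|\nabla\phi\|_3^2\|\sqrt\rho\,w\|^2.
\]
Now apply Gronwall's inequality.
\end{proof}

\subsection{Smoothing estimate}\label{sec:smooth}
Define
\[
A_1=\|\nabla u\|,\qquad A_2=\|(\partial_tu,u\cdot\nabla u,\nabla^2u)\|,\qquad A_3=\|\nabla(\partial_tu,u\cdot\nabla u)\|.
\]

\begin{lemma}\label{smoothing}
There is $\delta=\delta(m)\in(0,1]$ such that, if $s\ge0$, $\tau>0$ and $\tau A_1(s)^4<\delta$, then
\[
\sup_{s\le t\le s+\tau}\big(A_1^2+(t-s)A_2^2\big)+\int_s^{s+\tau}(t-s)A_3^2\,dt\lesssim A_1(s)^2.
\]
\end{lemma}
\begin{proof}
We may take $s=0$. Put $b=\|\sqrt\rho\,\partial_tu\|$. By \eqref{GN},
\begin{equation}\label{agmon}
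\|u\|_\infty+\|\nabla u\|_3\lesssim(A_1A_2)^{1/2}.
\end{equation}
Since $\|\nabla(u\cdot\nabla u)\|\le\|\nabla u\|_3\|\nabla u\|_6+\|u\|_\infty\|\nabla^2u\|$, we get
\begin{equation}\label{convection}
\|u\cdot\nabla u\|^2\lesssim A_1^3A_2,\qquad\|\nabla(u\cdot\nabla u)\|^2\lesssim A_1A_2^3.
\end{equation}
By \eqref{approx}, $\|\nabla^2u\|=\|\Delta u\|\le\|\rho\dot u\|$. Thus $A_2\lesssim b+(A_1^3A_2)^{1/2}$, that is,
\begin{equation}\label{A2}
A_2\lesssim b+A_1^3.
\end{equation}

Taking $v=\partial_tu$ in \eqref{weak} and using Young's inequality, we find
\begin{equation}\label{E1}
\frac{d}{dt}A_1^2+b^2\le\|\sqrt\rho\,u\cdot\nabla u\|^2\lesssim A_1^3b+A_1^6.
\end{equation}
Next, differentiate \eqref{weak} in time and then take $v=\partial_tu$. By \eqref{kinetic} and $\partial_t\rho=-\divg(\rho u)$,
\[
\frac12\frac{d}{dt}b^2+\|\nabla\partial_tu\|^2=-\int\rho u\cdot\nabla(\dot u\cdot\partial_tu)-\int\rho(\partial_tu\cdot\nabla u)\cdot\partial_tu.
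\]
The two integrals are bounded by $C\|u\|_\infty A_2A_3$ and $C\|\partial_tu\|_6\|\nabla u\|_3\|\partial_tu\|$. By \eqref{agmon}, both are at most $C(A_1A_2^3)^{1/2}A_3$. Adding the second inequality of \eqref{convection} and absorbing $A_3$ gives
\begin{equation}\label{E2}
\frac{d}{dt}b^2+A_3^2\lesssim A_1A_2^3\lesssim A_1b^3+A_1^{10}.
\end{equation}

Let $Y=A_1^2+\frac t2b^2$. Then \eqref{E1} and \eqref{E2} imply
\[
Y'+\tfrac12b^2+\tfrac t2A_3^2\lesssim Y^{3/2}b+Y^3+tY^5,
\]
and therefore $Y'+\frac t2A_3^2\le C(Y^3+tY^5)$. Take any $M>A_1(0)$ with $\tau M^4\le\delta$. As long as $t\le\tau$ and $Y\le2M^2$ on $[0,t]$, we have
\[
Y(t)+\frac12\int_0^tt'A_3^2\,dt'\le M^2+C(8\delta+32\delta^2)M^2\le\frac32M^2,
\]
provided $\delta$ is small. By continuity this holds on all of $[0,\tau]$. Moreover, \eqref{A2} gives $tA_2^2\lesssim Y+\tau Y^3\lesssim M^2$. Let $M$ decrease to $A_1(0)$.
\end{proof}

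The two lemmas combine as follows, with $I_k$ and $c_k$ as in \eqref{envelope}.

\begin{proposition}\label{dyadic}
There is $\varepsilon=\varepsilon(m)\in(0,1]$ such that, if $\|\Dj u(0)\|\le\|\Dj u_0\|$ for all $j$ and $c_k\le\varepsilon$, then
\begin{equation}\label{Ik}
2^k\|A_1\|_{L^\infty(I_k)}+\|A_2\|_{L^\infty(I_k)}+\|A_3\|_{L^2(I_k)}\lesssim2^{3k/2}c_k.
\end{equation}
\end{proposition}
\begin{proof}
Let $\phi=\sum_{j<k}\Dj u(0)\in V_n$. By \eqref{envelope} and Bernstein's inequalities,
\[
\|u(0)-\phi\|\le2^{-k/2}c_k,\qquad\|\nabla\phi\|\lesssim2^{k/2}c_k,\qquad\|\nabla\phi\|_3\lesssim2^kc_k.
\]
As $c_k\le1$, Lemma \ref{dissipation} gives $\int_0^{4^{-k}}A_1^2\,dt\lesssim2^{-k}c_k^2$. So $A_1(s)\lesssim2^{k/2}c_k$ for some $s\in[0,4^{-k}]$. With $\tau=8\cdot4^{-k}$, we have $\tau A_1(s)^4\le C\varepsilon^4<\delta$ if $\varepsilon$ is small. Since $I_k\subset[s+4^{-k},s+\tau]$, Lemma \ref{smoothing} gives \eqref{Ik}.
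\end{proof}

\subsection{Proof of Theorem \ref{rough}}
We first pass to the limit in \eqref{approx}, and then sum \eqref{Ik} over $k$.

Let $(\rho_n,u_n)$ be given by Lemma \ref{ODE} with the following data. The density $\rho_n(0)$ is the convolution of $\rho_0$ with a nonnegative mollifier at scale $1/n$, and $u_n(0)$ is obtained by restricting $\widehat{u_0}$ to $\{1/n\le|\xi|\le n\}$. Then $u_n(0)\to u_0$ in $\B{1/2}$, and $u_n$ satisfies \eqref{Ik} for all $k\ge k_0$. In particular,
\[
\|u_n(t)\|_6+\|\nabla u_n(t)\|\lesssim t^{-1/4},\qquad\|\partial_tu_n(t)\|\lesssim t^{-3/4},\qquad0<t<T.
\]
Since $t^{-3/4}$ is integrable at $0$, the Rellich and Arzel\`a-Ascoli theorems give a subsequence with $u_n\to u$ in $C([0,T'];L^2_{loc})$ for every $T'<T$. We may also assume that $\rho_n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$.

These convergences let us pass to the limit in $\rho_nu_n$, $u_n\otimes u_n$ and $\rho_nu_n\otimes u_n$ in the sense of distributions. Hence $u(0)=u_0$, $\divg u=0$, and $\rho$ is a weak solution of $\partial_t\rho+\divg(\rho u)=0$ with initial value $\rho_0$. By weak lower semicontinuity, $u(t)\in L^6$ for $t>0$ and $u$ satisfies \eqref{Ik} for $k\ge k_0$. Furthermore,
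\[
\rho_n\dot u_n=\partial_t(\rho_nu_n)+\divg(\rho_nu_n\otimes u_n)\longrightarrow\partial_t(\rho u)+\divg(\rho u\otimes u)=\rho\dot u.
\]
The last equality follows by testing the equation for $\rho$ with $u\cdot\psi$, $\psi\in C_c^\infty$, which is allowed because $u\in H^1_{loc}((0,T)\times\R^3)$. By \eqref{Ik}, the convergence also holds weakly in $L^2(I_k\times\R^3)$. The projections $\cP_n$ are self-adjoint and converge strongly to $\cP$, so $\Delta u=\cP(\rho\dot u)$.

This equation gives $\|\nabla^2u\|_6\lesssim\|\dot u\|_6\lesssim A_3$. We apply \eqref{interp} to $\partial_tu$ and $\dot u$, and the first inequality of \eqref{GN} to $\nabla u$, to obtain
\[
\|(\partial_tu,\dot u)\|_{\B{1/2}}+\|\nabla u\|_\infty+\|\nabla^2u\|_3\lesssim(A_2A_3)^{1/2}.
\]
As $|I_k|=6\cdot4^{-k}$, \eqref{Ik} and the Cauchy-Schwarz inequality yield
\[
\int_{I_k}A_2A_3\,dt\lesssim4^kc_k^2,\qquad\int_{I_k}(A_2A_3)^{1/2}\,dt\lesssim c_k,\qquad\int_{I_k}A_1A_2\,dt\lesssim c_k^2.
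\]
The second bound and \eqref{sumck} give \eqref{L1}. The other two give \eqref{L2}, in view of \eqref{agmon} and of the inequality $t\|\dot u\|_3^2\lesssim4^{-k}A_2A_3$ on $I_k$.

Finally, $u(t)=u_0+\int_0^t\partial_tu\,ds$ is continuous in $\B{1/2}$ by \eqref{L1}. By \eqref{L1} and \eqref{L2}, $u\in L^1_{loc}([0,T);W^{1,\infty})$, so \eqref{char} shows that $\rho(t)=\rho_0\circ X_t^{-1}$.\qed

\section{Local and global well-posedness}\label{sec:wp}

We now prove Theorem \ref{main}.

\subsection{Existence and estimates}\label{sec:exist}
By \eqref{sumck}, Theorem \ref{rough} applies with some $T>0$, and with $T=\infty$ if $\|u_0\|_{\B{1/2}}\le\varepsilon/6$. Let $(\rho,u)$ be the resulting pair and set $\nabla P=(\cP-I)(\rho\dot u)$. Then \eqref{INS} holds, and $m\le\rho\le1/m$. By Lemma \ref{transport} and \eqref{L1}, $\rho-1$ is continuous and bounded on $[0,T)$ with values in $\B{3/2}$. The product law \eqref{product} gives
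\begin{align*}
\|(\Delta u,\nabla P)\|_{\B{1/2}}&\lesssim\|\rho\dot u\|_{\B{1/2}}\lesssim\big(1+\|\rho-1\|_{\B{3/2}}\big)\|\dot u\|_{\B{1/2}},\\
\|\partial_t\rho\|_{\B{1/2}}&=\|u\cdot\nabla\rho\|_{\B{1/2}}\lesssim\big(\|u\|_\infty+\|\nabla u\|_3\big)\|\rho-1\|_{\B{3/2}}.
\end{align*}
The right-hand sides lie in $L^1(0,T)$ and $L^2(0,T)$, by \eqref{L1} and \eqref{L2} respectively. So $(\rho,u,\nabla P)$ is a strong solution.

Choose $\varepsilon_0\le\varepsilon/6$, depending only on $m$, so that the right-hand side of \eqref{L1} is at most $1$ when $\|u_0\|_{\B{1/2}}\le\varepsilon_0$. Then $U\le1$ in Lemma \ref{transport}, which proves \eqref{density} with an absolute constant. The estimate \eqref{maxreg} follows from \eqref{L1}, \eqref{density}, the above bound for $(\Delta u,\nabla P)$, and $u(t)=u_0+\int_0^t\partial_tu\,ds$.

\subsection{Uniqueness}\label{sec:unique}
A strong solution may have infinite energy. The next lemma shows that $u(t)-u_0$ is nevertheless in $L^2$.

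\begin{lemma}\label{finite}
Let $(\rho,u,\nabla P)$ be any strong solution on an interval containing $[0,T]$, $T<\infty$. Then $m\le\rho\le1/m$, and
\[
u\in L^2_T(L^\infty),\qquad\nabla u\in L^1_T(L^\infty)\cap L^2_T(L^2),\qquad\partial_tu,\ \nabla^2u,\ \nabla P\in L^1_T(L^2).
\]
\end{lemma}
\begin{proof}
Since $u\in L^\infty_T(\B{1/2})\cap L^1_T(\B{5/2})$, H\"older's inequality gives $u\in L^r_T(\B{1/2+2/r})$ for $1\le r\le\infty$. The cases $r=1,\frac43,2,4$ give the claims on $u$, $\nabla u$ and $\nabla^2u$, and also $\nabla u\in L^2_T(L^3)$. The bounds on $\rho$ follow from \eqref{char}. Consequently,
\[
\rho\partial_tu+\nabla P=F\coloneqq\Delta u-\rho u\cdot\nabla u\in L^1_T(L^2\cap L^3).
\]
As $\rho-1\in C([0,T];\B{3/2})$, it tends to zero at spatial infinity uniformly in $t$. Choose a ball $D$ so large that, with $a=(\rho-1)\mathbf 1_{\R^3\setminus D}$, the operator $z\mapsto\cP(az)$ has norm at most $1/2$ on both $L^1_T(L^2)$ and $L^1_T(L^3)$. We know that $\partial_tu,\nabla P\in L^1_T(L^3)$, so
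\[
\partial_tu+\cP(a\,\partial_tu)=\cP\big(F-(\rho-1)\mathbf 1_D\,\partial_tu\big)\in L^1_T(L^2\cap L^3).
\]
The unique solution $\partial_tu$ of this equation in $L^1_T(L^3)$ is given by a Neumann series, which converges in $L^1_T(L^2)$ too. Hence $\partial_tu$, and then $\nabla P$, belong to $L^1_T(L^2)$.
\end{proof}

Let $(\rho,u,\nabla P)$ be the solution of Section \ref{sec:exist}, and let $(\tilde\rho,\tilde u,\nabla\tilde P)$ be any strong solution with the same data. We work on a compact interval $[0,T]$ where both are defined. The differences $\sigma=\tilde\rho-\rho$ and $w=\tilde u-u$ vanish at $t=0$ and satisfy
\begin{gather*}
\partial_t\sigma+\tilde u\cdot\nabla\sigma=-w\cdot\nabla\rho,\\
\tilde\rho(\partial_tw+\tilde u\cdot\nabla w)-\Delta w+\nabla(\tilde P-P)=-\sigma\dot u-\tilde\rho\,w\cdot\nabla u.
\end{gather*}
By Lemma \ref{finite}, $w\in W^{1,1}((0,T);L^2)\cap L^2_T(H^1)$, and every term of the second equation is in $L^1_T(L^2)$. This regularity also allows us to test the equation for $\tilde\rho$ with $|w|^2$, so \eqref{kinetic} holds for $\tilde\rho$, $\tilde u$ and $w$. Put
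\[
Z(t)=\|\sqrt{\tilde\rho}\,w(t)\|^2+\int_0^t\|\nabla w\|^2\,ds,\qquad K=\|\nabla\rho\|_{L^\infty_T(L^3)}.
\]
From the first equation and \eqref{char},
\[
\|\sigma(t)\|\le\int_0^t\|w\|_6\|\nabla\rho\|_3\,ds\lesssim K\sqrt{tZ(t)}.
\]
Testing the second equation with $w$ gives
\[
Z'+\|\nabla w\|^2\le2\|\nabla u\|_\infty Z+2\|\sigma\|\|\dot u\|_3\|w\|_6.
\]
By the Sobolev and Young inequalities,
\[
Z'\lesssim\big(\|\nabla u\|_\infty+K^2t\|\dot u\|_3^2\big)Z.
\]
The coefficient is integrable by \eqref{L1} and \eqref{L2}, and $Z(0)=0$. Thus $w=0$, $\sigma=0$ and $\nabla\tilde P=\nabla P$.

Now take any two strong solutions with the same data. If they do not agree on their common interval of definition, then by continuity there is a largest $t_0\ge0$ in that interval such that they agree on $[0,t_0]$. Their common value at $t_0$ satisfies the hypotheses of Theorem \ref{main}. For a short time, both therefore equal the solution constructed from this value. This contradicts the choice of $t_0$, and Theorem \ref{main} is proved.\qed

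\section{Long-time asymptotics}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{decay}]
By \eqref{maxreg}, $\partial_tu\in L^1(\R_+;\B{1/2})$. So $u(t)$ has a limit $u_\infty$ in $\B{1/2}$ as $t\to\infty$. For each $j$, the function $\|\Dj u(t)\|\lesssim2^{-5j/2}\|\Delta u(t)\|_{\B{1/2}}$ is integrable on $\R_+$, again by \eqref{maxreg}. Its limit $\|\Dj u_\infty\|$ must then vanish, and so $u_\infty=0$.
\end{proof}

\appendix

\section{Solvability of the approximate system}\label{app}

\begin{proof}[Proof of Lemma \ref{ODE}]
On $V_n$, the $L^2$ norm controls every $H^l$ and $W^{l,\infty}$ norm. For $v\in C([0,T];V_n)$, let $\rho_v$ be the function $\rho(0)$ transported by the flow of $v$. Then $m\le\rho_v\le1/m$, all spatial derivatives of $\rho_v$ are bounded, and hence $\rho_v\in C^1([0,T];L^\infty)$. Moreover,
\begin{align}
\|\nabla\rho_v(t)\|_\infty&\le\|\nabla\rho(0)\|_\infty\exp\int_0^t\|\nabla v\|_\infty\,ds,\label{lip}\\
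\|(\rho_v-\rho_{\tilde v})(t)\|_\infty&\le\int_0^t\|v-\tilde v\|_\infty\|\nabla\rho_v\|_\infty\,ds.\nonumber
\end{align}
If $m\le\rho\le1/m$, the operator $\mathcal M_\rho z=\cP_n(\rho z)$ on $V_n$ is symmetric and bounded below by $m$. Its inverse has norm at most $1/m$, and $\mathcal M_\rho^{-1}-\mathcal M_{\tilde\rho}^{-1}$ has norm at most $m^{-2}\|\rho-\tilde\rho\|_\infty$. Therefore
\[
v\longmapsto u(0)+\int_0^t\mathcal M_{\rho_v}^{-1}\big(\Delta v-\cP_n(\rho_v\,v\cdot\nabla v)\big)\,ds
\]
is a contraction of the closed unit ball centered at $u(0)$ in $C([0,T];V_n)$, for some $T>0$ depending only on $n$, $m$ and upper bounds for $\|u(0)\|$ and $\|\nabla\rho(0)\|_\infty$. The fixed point $u$ is $C^1$ in time, and $(\rho_u,u)$ solves \eqref{approx}. The integrand is then $C^1$, so $u$ is $C^2$.

By \eqref{weak} and \eqref{kinetic} with $v=w=u$, the norm $\|\sqrt\rho\,u\|$ does not increase. Thus $\|u\|$ stays bounded, and by \eqref{lip} $\|\nabla\rho\|_\infty$ stays bounded on bounded time intervals. The solution can therefore be continued to $[0,\infty)$.
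\end{proof}

\end{document}
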